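\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\swc}{swc}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title[The trace and the extension property]{The matrix trace and the failure of the extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Dyshko's theorem that a finite module alphabet with
a noncyclic socle fails the extension property for every symmetrized weight
composition and every weight function. The counterexample is an explicit pair
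of codes, whose coordinates are indexed by the matrices of trace $0$ and of
trace $1$.
\end{abstract}

\maketitle

\section{Introduction}

By the MacWilliams Extension Theorem \cite{macwilliams}, a linear map of a code
over a finite field that preserves the Hamming weight is the restriction of a
monomial map. Through the work of Greferath, Nechaev and Wisbauer \cite{gnw},
Dinh and L\'opez-Permouth \cite{dinh-lopez}, and Wood
\cite{wood-equivalence,wood-foundations}, the finite module alphabets for which
this remains true are known: they are the pseudo-injective modules with a cyclic
socle.

For symmetrized weight compositions, Goldberg \cite{goldberg} treated finite
fields, and ElGarem, Megahed and Wood \cite{emw} showed that a cyclic socle is
sufficient. Assem \cite{assem} deduced its necessity for the full automorphism
group from Wood's counterexample for the Hamming weight.

Dyshko \cite{dyshko} proved necessity for every group, and hence for every weight
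function. His proof takes relations among submodules given by the M\"obius
function, shows by an estimate of Gaussian binomial coefficients that a suitable
combination of them exists in large dimension, and dualizes it by the Fourier
transform. The resulting code is not explicit. For vector space alphabets he
later gave an explicit code, built from a quadratic form \cite{dyshko-vs}.

In this paper we prove Dyshko's theorem in full, see Theorem~\ref{thm:main} and
Corollary~\ref{cor:weight}, with all of these tools replaced by one observation.
If a matrix $b$ has more columns than rows, then $bZ=0$ for some square matrix
$Z$ of trace $1$. Therefore the list of products $bX$ is the same, up to order,
whether $X$ runs over the matrices of trace $0$ or over those of trace $1$. Only
the first set contains the zero matrix, so the two codes obtained by varying $b$
are not equivalent.

The rest of the argument is borrowed. The reduction to a matrix module is the
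strategy of \cite{dinh-lopez}, in the form given in \cite{wood-foundations}.
Coordinates of the form $b\mapsto bX$, and a zero column as the obstruction to
extension, appear in \cite{wood-equivalence}. Treating all groups and weights at
once through the trivial group is from \cite{dyshko}. The observation itself can
be read as an elementary case of Delsarte's duality between rank-metric codes and
designs \cite{delsarte}, applied to the code of scalar matrices. We know of no
earlier use of it in the extension problem.

\section{Preliminaries}

Throughout, $R$ is a finite ring with identity, modules are unital left modules,
and the alphabet $A$ is a finite $R$-module. Its \emph{socle} $\soc(A)$ is the
sum of its simple submodules. A \emph{code} is a submodule $C\subseteq A^n$.

For a subgroup $G\leq\Aut_R(A)$, the \emph{symmetrized weight composition} of a
word $a\in A^n$ records how many of its entries lie in each $G$-orbit
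$O\subseteq A$,
\[
\swc_G(a)(O)=|\{i \mid a_i\in O\}|\;.
\]
An \emph{$\swc_G$-isometry} of a code $C$ is a map $f\in\Hom_R(C,A^n)$ with
$\swc_G(f(c))=\swc_G(c)$ for all $c\in C$.

A \emph{monomial map} of $A^n$ is a map of the form
\[
(a_1,\dots,a_n)\mapsto\bigl(g_1(a_{\pi(1)}),\dots,g_n(a_{\pi(n)})\bigr),
\qquad \pi\in S_n,\quad g_1,\dots,g_n\in\Aut_R(A)\;.
\]
As in \cite{dyshko}, it is \emph{$G$-monomial} if each $g_i$ maps every $G$-orbit
to itself. The \emph{extension property} of $A$ with respect to $\swc_G$ means
that, in every length, all $\swc_G$-isometries of codes are restrictions of
$G$-monomial maps.

A \emph{rearrangement} of a word is a word obtained by permuting its entries.
Rearranging a word does not change $\swc_G$, whatever the group $G$.

\section{Extension criterion}

We describe a code and its image by two parametrizations. In the next statement
the permutation that rearranges $\lambda(w)$ is allowed to depend on $w$.

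\begin{proposition}\label{prop:criterion}
Let $W$ be an $R$-module, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ and
$\mu=(\mu_1,\dots,\mu_n)$ in $\Hom_R(W,A^n)$ be such that $\mu(w)$ is a
rearrangement of $\lambda(w)$ for every $w\in W$. Then $f(\lambda(w))=\mu(w)$
defines an injective $R$-linear map on the code $C=\lambda(W)$. If some
$\lambda_i$ is zero and no $\mu_j$ is zero, then no monomial map extends $f$.
\end{proposition}

\begin{proof}
We have $\lambda(w)=0$ exactly when $\mu(w)=0$, so $f$ is well defined, linear
and injective. A monomial extension would give $\mu_j=g_j\lambda_{\pi(j)}$ for
all $j$. If $\lambda_i=0$, this forces $\mu_j=0$ for $j=\pi^{-1}(i)$.
\end{proof}

\section{Matrix module alphabet}

Let $k\geq1$, and let the ring $\M_{k\times k}(\F_q)$ act on
$B=\M_{k\times(k+1)}(\F_q)$ by left multiplication. For $t\in\{0,1\}$ put
\[
H_t=\{X\in\M_{(k+1)\times(k+1)}(\F_q)\mid \tr X=t\}\;.
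\]
Both sets have $n=q^{k^2+2k}$ elements. Order each of them in any way, and define
module homomorphisms $\lambda,\mu:B\to B^n$ by
\begin{equation}\label{eq:codes}
\lambda(b)=(bX)_{X\in H_0}\;,\qquad \mu(b)=(bX)_{X\in H_1}\;.
\end{equation}

\begin{proposition}\label{prop:trace}
For every $b\in B$, the word $\mu(b)$ is a rearrangement of $\lambda(b)$. One
coordinate map of $\lambda$ is zero, and no coordinate map of $\mu$ is zero.
\end{proposition}

\begin{proof}
Since $b$ has more columns than rows, $bv=0$ for some nonzero column vector
$v\in\F_q^{k+1}$. Scale $v$ so that $v_j=1$ for some $j$. Let $Z$ be the square
matrix whose $j$th column is $v$ and whose other columns are zero. Then $\tr Z=1$
and $bZ=0$. So $X\mapsto X+Z$ is a bijection from $H_0$ to $H_1$ with
$b(X+Z)=bX$, which proves the first claim.

The map $b\mapsto bX$ is zero exactly when $X=0$, since the first row of $b$ is
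arbitrary. The zero matrix lies in $H_0$ and not in $H_1$.
\end{proof}

\section{Main result}

We use the structure theorems of Wedderburn and Artin, see
\cite[\S\S3, 4 and 13]{lam}. They give a ring isomorphism
\[
R/\rad(R)\cong
\M_{k_1\times k_1}(\F_{q_1})\times\dots\times\M_{k_m\times k_m}(\F_{q_m})\;,
\]
and every simple $R$-module is isomorphic to one of the column spaces
$T_i=\M_{k_i\times1}(\F_{q_i})$, on which $R$ acts through the $i$th factor. The
following consequence is standard, see \cite[Proposition~5.2]{wood-foundations}.

\begin{proposition}\label{prop:socle}
If $\soc(A)$ is not cyclic, then for some $i$ the module $A$ contains a copy of
$T_i^{k_i+1}=\M_{k_i\times(k_i+1)}(\F_{q_i})$.
\end{proposition}

\begin{proof}
Write $\soc(A)\cong\bigoplus_i T_i^{s_i}$. If $s_i\leq k_i$ for all $i$, then
$\soc(A)$ is a quotient of the cyclic module
$R/\rad(R)\cong\bigoplus_i T_i^{k_i}$, and so is cyclic.
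\end{proof}

\begin{theorem}[Dyshko \cite{dyshko}]\label{thm:main}
Suppose that $\soc(A)$ is not cyclic. Then there are a code $C\subseteq A^n$ and
an injective map $f\in\Hom_R(C,A^n)$ that sends each codeword to a rearrangement
of itself and extends to no monomial map. In particular, for every
$G\leq\Aut_R(A)$, the extension property with respect to $\swc_G$ fails for $A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:socle}, we may identify a submodule of $A$ with some
$B=\M_{k\times(k+1)}(\F_q)$, on which $R$ acts through a ring homomorphism
$R\to\M_{k\times k}(\F_q)$. The maps \eqref{eq:codes} are then $R$-linear maps
from $B$ to $B^n\subseteq A^n$. By Proposition~\ref{prop:trace}, they satisfy all
the hypotheses of Proposition~\ref{prop:criterion}, which gives $C$ and $f$.
\end{proof}

As in \cite{dyshko}, this combines with the earlier sufficiency theorem to give a
characterization.

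\begin{corollary}\label{cor:iff}
For any $G\leq\Aut_R(A)$, the extension property with respect to $\swc_G$ holds
for $A$ exactly when $\soc(A)$ is cyclic.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:main}. Sufficiency is \cite[Theorem~3]{emw}, which
states that a finite module with a cyclic socle over a finite ring has the
extension property with respect to $\swc_G$ for every group $G$ of its
automorphisms.
\end{proof}

A function $\omega:A\to\mathbb{C}$ gives each word the weight
$\omega(a)=\sum_i\omega(a_i)$. Let $U(\omega)$ be the group of all
$g\in\Aut_R(A)$ with $\omega\circ g=\omega$. The extension property with respect
to $\omega$ asks that every weight-preserving $R$-linear map from a code
$C\subseteq A^n$ to $A^n$ be the restriction of a $U(\omega)$-monomial map.

\begin{corollary}[Dyshko \cite{dyshko}]\label{cor:weight}
If $\soc(A)$ is not cyclic, then the extension property fails for $A$ with
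respect to every $\omega:A\to\mathbb{C}$.
\end{corollary}

\begin{proof}
The map $f$ of Theorem~\ref{thm:main} rearranges each codeword, so it preserves
$\omega$, and it has no monomial extension.
\end{proof}

\begin{remark}
The same argument gives shorter codes. Consider only the upper triangular
matrices with diagonal entries in $\{0,1\}$, and let $H_0$ and $H_1$ consist of
those with an even and an odd number of ones on the diagonal, respectively. In
the proof of Proposition~\ref{prop:trace}, take $v_j$ to be the last nonzero
entry of $v$, so that $Z$ is upper triangular. Send $X$ to $X+Z$ if $X_{jj}=0$,
and to $X-Z$ if $X_{jj}=1$. This involution exchanges $H_0$ and $H_1$ and
preserves $bX$, and the zero matrix is still in $H_0$. The length is now
$2^kq^{k(k+1)/2}$. For comparison, a Hamming isometry over the alphabet $B$ with
no monomial extension needs length at least
$\prod_{i=1}^k(1+q^i)>q^{k(k+1)/2}$, see \cite{dyshko-geom}. Our length is thus
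within a factor $2^k$ of this bound. For $k=1$ the code of \cite{dyshko-vs}
attains the bound.

For example, with $k=1$, $q=2$ and $b=(x,y)$, the map $f$ is
\[
\bigl((0,0),(0,x),(x,y),(x,x+y)\bigr)\mapsto
\bigl((x,0),(x,x),(0,y),(0,x+y)\bigr)\;.
\]
If $x=0$ the two words are equal, and if $x=1$ each lists all of $\F_2^2$.
\end{remark}

\begin{remark}
The extension property also fails for codes without zero columns. For
$(b,a)\in B\oplus A$, the word $(bX+a)_{X\in H_1}$ is a rearrangement of
$(bX+a)_{X\in H_0}$. Proposition~\ref{prop:criterion} therefore gives an isometry
between two codes that project onto $A$ in every coordinate. It has no monomial
extension, because its restriction to the subcode given by $a=0$ is $f$.
\end{remark}

\end{document}
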